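\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\Temp}{\mathsf{Rep}^*_{G,K,\mathrm{tempiric}}}
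\newcommand{\mult}{\mathsf{mult}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\join}{\mathrm{join}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title[Pseudodifferential Operators in Higher Real Rank]{Pseudodifferential Operators and the Tempered Dual in Higher Real Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeBello and Higson proved a Fourier isomorphism theorem for equivariant order zero pseudodifferential operators on symmetric spaces of real rank one, and asked for a version in higher rank. We solve this problem for every real reductive group. We construct a calculus of operators, defined by a condition on complete symbols, for which their theorem holds with the polyhedral compactification in place of the spherical one. The resulting $C^*$-category is the usual one in real rank one, and in every rank it is homotopy equivalent to the category of tempiric representations. We also determine the Fourier image of the classical operators in every rank, and we find exactly the groups for which the rank one theorems hold without a change of calculus.
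\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a real reductive group, with maximal compact subgroup $K$ and Cartan decomposition $\fg=\fk\oplus\fs$. The work of Harish-Chandra, Langlands, Knapp and Stein on tempered representations leads to a complete description of the reduced $C^*$-algebra of $G$; see \cite{CCH}. It can be phrased in terms of the symmetric space $K\backslash G$. Given finite-dimensional unitary representations $V_1$ and $V_2$ of $K$, let $\CC^*_{G,K}(V_1,V_2)$ be the norm closure of the equivariant, properly supported smoothing operators between the associated bundles. Then the Fourier transform is an isomorphism
\[
\tag{$*$}
\CC^*_{G,K}(V_1,V_2)\stackrel\cong\longrightarrow\bigoplus_{[P,\sigma]}C_0\bigl(\fa_P,\fK_\sigma(V_1,V_2)\bigr)^{W_\sigma}.
\]
The sum is over the components of the tempered dual, $\fa_P$ is a subspace of a fixed maximal abelian subspace $\fa\subseteq\fs$, the space $\fK_\sigma(V_1,V_2)$ is finite-dimensional, and $W_\sigma$ is a finite group acting through intertwining operators. See Section~\ref{sec-facts}.

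DeBello and Higson \cite{DH} studied the larger $C^*$-category $\PP^*_{G,K}$ generated by the classical pseudodifferential operators of order zero. They showed that the Connes-Kasparov isomorphism amounts to a computation of its $K$-theory. For groups of real rank one they proved two further theorems. The first is that $(*)$ remains an isomorphism when $\CC^*_{G,K}$ is replaced by $\PP^*_{G,K}$ and each $\fa_P$ is replaced by its spherical compactification $\overline{\fa_P}$. The second is that evaluation on the \emph{tempiric} representations, which are the irreducible tempered representations with real infinitesimal character, is a homotopy equivalence. They observed that the first theorem fails for $SL(2,\R)\times SL(2,\R)$, suggested that operators like those of Rodino \cite{Rodino} might repair it for that group, and left the general case as an open problem.

There has been progress on neighboring questions. Bradd, Higson and Yuncken \cite{BHY} extended one $K$-theoretic consequence of the rank one theorems to all groups, by an argument without pseudodifferential operators. Clare, Higson and Rom\'an \cite{CHR} constructed rescaling automorphisms of $C^*_r(G)$, and used them to embed the $C^*$-algebra of the Cartan motion group. Hans \cite{Hans} characterized equivariant pseudodifferential operators in any rank by their spherical transforms. His theorem concerns the trivial line bundle, for which $(*)$ has one summand and the intertwining operators are trivial.

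The purpose of this paper is to remove the rank one hypothesis, for all bundles. One may either keep the form of the Fourier isomorphism and look for the right operators, or keep the operators and look for the right description of their transforms. We shall do both.

A properly supported equivariant operator has a \emph{complete symbol}, namely the Euclidean Fourier transform of its kernel in geodesic normal coordinates. This is a function on $\fs$. Given a compactification $\Omega$ of $\fa$, we shall say that the operator is \emph{of class $\Omega$} if the restriction of its symbol to $\fa$ extends continuously to $\Omega$. The definition involves no representation theory of $G$. We shall call $\Omega$ \emph{admissible} if the actions of the Weyl group and of the translations extend continuously to $\Omega$, and if each restricted root extends to a continuous function $\Omega\to[-\infty,\infty]$. The basic example is the polyhedral compactification $\Omega_\pol$.

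\begin{theorem*}[Theorem~\ref{thm-fourier} below]
Let $G$ be any real reductive group and let $\Omega$ be any admissible compactification. The operators of class $\Omega$ are $L^2$-bounded, and they are closed under composition and adjoint. If $\PP^\Omega_{G,K}$ is the $C^*$-category obtained by completing them, then $(*)$ extends to an isomorphism
\[
\PP^\Omega_{G,K}(V_1,V_2)\stackrel\cong\longrightarrow\bigoplus_{[P,\sigma]}C\bigl(\Omega_P,\fK_\sigma(V_1,V_2)\bigr)^{W_\sigma},
\]
where $\Omega_P$ is the closure of $\fa_P$ in $\Omega$.
\end{theorem*}

In real rank one, $\Omega_\pol=\overline\fa$, the corresponding category is $\PP^*_{G,K}$, and we recover \cite[Thm.~6.5.2]{DH}. For a product of two semisimple groups of rank one we obtain the tensor products of classical operators. There is also an admissible compactification $\Omega_\join$ whose category includes the classical operators in every rank. The second rank one theorem extends as follows.

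\begin{theorem*}[Theorem~\ref{thm-homotopy} below]
Let $G$ be any real reductive group, and let $\Omega$ be $\Omega_\pol$ or $\Omega_\join$. The functor
\[
\mult\colon\PP^\Omega_{G,K}\longrightarrow\Temp
\]
of evaluation on the tempiric representations is a homotopy equivalence, and its kernel is contractible.
\end{theorem*}

So $K_0(\PP^\Omega_{G,K})$ is free abelian on the tempiric representations, and $K_1$ is zero. The proof uses neither the Connes-Kasparov isomorphism nor Vogan's theory of minimal $K$-types.

For classical operators the answer is different, because distinct components of the tempered dual become attached to one another at infinity.

\begin{theorem*}[Theorems~\ref{thm-classical} and \ref{thm-failure} below]
For any real reductive group, the Fourier transform identifies $\PP^*_{G,K}(V_1,V_2)$ with the families of continuous functions on the spaces $\overline{\fa_P}$ that commute with all intertwining operators for $G$ at finite points, and with all intertwining operators for the motion group $K\ltimes\fs$ at infinite points. Each of the two rank one theorems holds for $\PP^*_{G,K}$ if and only if $G$ has real rank at most one or has no restricted roots.
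\end{theorem*}

Our main tool is Duistermaat's linearization of the Iwasawa projection \cite{Duistermaat}, which he applied to spherical functions. We use it to write the action of an operator on the principal series as a Euclidean convolution of its symbol. As the spectral parameter goes to infinity parallel to a wall, the operator then converges to an operator for a Levi subgroup, whose symbol we compute exactly (Theorem~\ref{thm-limit}). One consequence is that a properly supported equivariant operator is $L^2$-bounded if and only if its complete symbol is bounded (Theorem~\ref{thm-norm}).

\section{Equivariant Operators and Their Symbols}

In this section we shall fix notation, and state the results from representation theory that will be used.

\subsection{Notation}
Real reductive groups will be as in \cite[Sec.~0.1]{VoganBook}, which is also the convention of \cite{DH}. Let $\theta$ be the Cartan involution, let $B$ be an invariant form on $\fg$ that is positive on $\fs$ and negative on $\fk$, with $\fk\perp\fs$, and put $\langle X,Y\rangle=-B(X,\theta Y)$. We identify subspaces of $\fs$ with their duals, and write $kX$ for $\Ad(k)X$ when $k\in K$.

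Fix an Iwasawa decomposition $G=KAN$, and write $g\in K\exp(H(g))N$ with $H(g)\in\fa$. Let $M$ be the centralizer of $\fa$ in $K$. Denote by $\Sigma$, $\Delta$, $W$, $\rho$ and $\fa^+$ the restricted roots, the simple roots, the Weyl group, the half-sum of the positive roots with multiplicities, and the closed dominant chamber. Define $\kappa\colon\fs\to K$ and $\gamma\colon\fs\to\fa$ by
\[
\exp(X)\in\kappa(X)\exp(\gamma(X))N .
\]

For $I\subseteq\Delta$ let $P_I=M_IA_IN_I$ be the standard parabolic subgroup for which $\fa_I$ is the common kernel of the roots in $I$. The groups $M_I$ and $L_I=M_IA_I$ are real reductive, with maximal compact subgroup $K_I=K\cap M_I$. Put
\[
\fs^I=\fs\cap\fm_I\quad\text{and}\quad\fs_I=\fa_I\oplus\fs^I .
\]
We write $\eta=\eta_I+\eta^I$ for the corresponding decomposition of $\eta\in\fs_I$, and $p_I\colon\fs\to\fs_I$ for the orthogonal projection. Note that $\fa=\fs_\emptyset\subseteq\fs_I$. The stabilizer in $K$ of $\nu\in\fa^+$ is $K_I$, where $I$ is the set of simple roots that vanish at $\nu$.

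\subsection{The complete symbol}
Let $(\tau,V)$ be a finite-dimensional unitary representation of $K$. The sections of the associated bundle over $K\backslash G$ are the functions $f\colon G\to V$ with $f(kg)=\tau(k)f(g)$. By an \emph{operator for $G$} from $V_1$ to $V_2$ we shall mean a continuous, properly supported operator between spaces of smooth sections that commutes with right translations.

For $X\in\fs$ put $\Sh(X)=\sinh(\ad X)/\ad X$, and let $J(X)=\det(\Sh(X)|_\fs)$ be the Jacobian of the exponential map. Since $G=K\exp(\fs)$, the operators for $G$ are exactly those of the form
\begin{equation}\label{eq-kernel}
(Tf)(g)=\int_\fs u(X)f(\exp(X)g)\,J(X)^{1/2}\,dX ,
\end{equation}
where $u$ is a compactly supported, $\Hom(V_1,V_2)$-valued distribution that is \emph{equivariant}: $u(kX)=\tau_2(k)u(X)\tau_1(k)^{-1}$. The distribution $u$ is unique. We say that $T$ has \emph{propagation at most $R$} if $u$ is supported in the closed ball of radius $R$.

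\begin{definition}
The \emph{complete symbol} of $T$, or simply its \emph{symbol}, is the equivariant function
\[
a(\xi)=\int_\fs e^{-i\langle\xi,X\rangle}u(X)\,dX\qquad(\xi\in\fs).
\]
\end{definition}

The operator $T$ is smoothing if and only if $u$ is smooth. By the description of pseudodifferential kernels as conormal distributions \cite[Sec.~18.2]{Hormander}, $T$ is a classical pseudodifferential operator of order zero if and only if $a$ is a classical symbol of order zero. In that case $a$ extends continuously to the spherical compactification $\overline\fs$, and its restriction to the boundary sphere $\partial\fs$ is the principal symbol. (The usual convention differs from ours by the antipodal map.) The principal symbol extends to a surjection
\begin{equation}\label{eq-principal}
\PP^*_{G,K}(V_1,V_2)\longrightarrow C\bigl(\partial\fs,\Hom(V_1,V_2)\bigr)^K
\end{equation}
with kernel $\CC^*_{G,K}(V_1,V_2)$ \cite[Sec.~3.5]{DH}.

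If $\pi$ is an admissible representation of $G$, then $T$ acts between its \emph{multiplicity spaces} by
\[
\pi(T)=\int_\fs\pi(\exp(-X))\otimes u(X)\,J(X)^{1/2}dX\colon[H_\pi\otimes V_1]^K\to[H_\pi\otimes V_2]^K .
\]
This action respects composition, and also adjoints if $\pi$ is unitary. It is computed from $K$-finite matrix coefficients, so it is natural for morphisms of Harish-Chandra modules.

\subsection{Results from representation theory}\label{sec-facts}
A \emph{cuspidal pair} $(P,\sigma)$ consists of a parabolic subgroup $P=M_PA_PN_P$ that includes $A$ and a discrete series representation $\sigma$ of $M_P$ on a space $E_\sigma$. It is \emph{standard} if $P$ is. Two pairs are \emph{associate} if their data $(M_PA_P,\sigma)$ are conjugate under $N_K(\fa)$, and every associate class $[P,\sigma]$ has a standard representative.

Put $K_P=K\cap M_P$. We realize all the representations $\pi_{P,\sigma,\nu}=\Ind_P^G\sigma\otimes e^{i\nu}$, for $\nu\in\fa_P$, on the single space $H_\sigma=\Ind_{K_P}^KE_\sigma$. Evaluation at the identity identifies $[H_\sigma\otimes V]^K$ with $[E_\sigma\otimes V]^{K_P}$. We write
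\[
\fK_\sigma(V_1,V_2)=\Hom\bigl([H_\sigma\otimes V_1]^K,[H_\sigma\otimes V_2]^K\bigr),
\]
and we denote by $W_\sigma$ the stabilizer of the class of $\sigma$ in $N_K(\fa_P)/K_P$. Its elements have representatives in $N_K(\fa)$. We shall use the following known results.

\begin{enumerate}[\rm (R1)]
\item Each $\pi_{P,\sigma,\nu}$ is a finite sum of irreducible tempered representations, and it is irreducible for a dense set of $\nu$. Suppose that $P$ and $P'$ have the same Levi factor, and that their chambers in $\fa_P$ are separated by a single wall $\{\alpha=0\}$. Then there is a strongly continuous family of unitary operators $U(t)$ on $H_\sigma$, for $t\in\R$, such that $U(\alpha(\nu))$ intertwines $\pi_{P,\sigma,\nu}$ with $\pi_{P',\sigma,\nu}$. See \cite{KnappStein} and \cite[Ch.~XIV]{Knapp}.

\item For fixed $V$, the space $[H_\sigma\otimes V]^K$ is zero for all but finitely many classes $[P,\sigma]$. The representations $\pi_{P,\sigma,\nu}$ define the isomorphism $(*)$, in which $w\in W_\sigma$ acts by conjugation with any strongly continuous family of unitary intertwiners from $\pi_{P,\sigma,\nu}$ to $\pi_{P,\sigma,w\nu}$. See \cite{CCH}, and \cite[Sec.~6.4]{DH} for this formulation.

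\item Every irreducible Harish-Chandra module embeds in a minimal principal series representation, not necessarily unitary. This is Casselman's subrepresentation theorem \cite{CM}.
\end{enumerate}

Let $S_\varepsilon$ be the smoothing operator for which $uJ^{1/2}$ in \eqref{eq-kernel} is a nonnegative, radial, scalar function of integral one, supported in the ball of radius $\varepsilon$. These operators are contractions, and they converge to the identity on smooth sections and on multiplicity spaces as $\varepsilon\to0$. Applying (R2) to $TS_\varepsilon$, we find that
\begin{equation}\label{eq-plancherel}
\|T\|_{L^2\to L^2}=\sup_{P,\sigma,\nu}\|\pi_{P,\sigma,\nu}(T)\|\in[0,\infty]
\end{equation}
for every operator $T$.

For $\lambda\in\fa_\C$ define
\begin{equation}\label{eq-hat}
\widehat T(\lambda)=\int_\fs u(X)\tau_1(\kappa(X))e^{-\langle\lambda+\rho,\gamma(X)\rangle}J(X)^{1/2}dX\in\Hom_M(V_1,V_2),
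\end{equation}
where the pairing is extended bilinearly. Then $T$ acts as $1\otimes\widehat T(\lambda)$ on the multiplicity spaces $[E_\delta\otimes V]^M$ of $\Ind_{MAN}^G\delta\otimes e^\lambda$, for each $\delta\in\widehat M$. Taken together, these actions determine $\widehat T(\lambda)$.

Let $(P,\sigma)$ be a standard pair. By (R3), $\sigma$ embeds in a principal series representation of $M_P$, with parameters $\delta$ and $\lambda_\sigma$, say. The embedding, followed by evaluation at the identity and tensored with $\mathrm{id}_V$, gives injections $\iota\colon[E_\sigma\otimes V]^{K_P}\to[E_\delta\otimes V]^M$. By induction in stages,
\begin{equation}\label{eq-casselman}
\iota\circ\pi_{P,\sigma,\nu}(T)=\bigl(1\otimes\widehat T(\lambda_\sigma+i\nu)\bigr)\circ\iota\qquad(\nu\in\fa_P).
\end{equation}
If $P\subseteq P_I$, then the same formula, with the same $\iota$ and $\lambda_\sigma$, holds for operators for $L_I$ and the representations
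\[
\pi^I_{P,\sigma,\nu}=\Ind_{P\cap L_I}^{L_I}\sigma\otimes e^{i\nu}.
\]
Since $\widehat T$ is holomorphic, \eqref{eq-plancherel} and \eqref{eq-casselman} imply:

\begin{lemma}\label{lem-injective}
If $\widehat T(i\nu)=0$ for all $\nu\in\fa$, then $T=0$. \qed
\end{lemma}

\section{A Limit Formula}

The goal of this section is to compare $\widehat T$ with the symbol of $T$, uniformly in the spectral parameter.

\subsection{Linearization of the Iwasawa projection}
The following theorem is due to Duistermaat \cite{Duistermaat}. We include a proof, by Moser's deformation method, because we need the last assertion.

\begin{theorem}\label{thm-duistermaat}
There is a smooth map $\psi\colon\fs\to K$ with $\psi(0)=e$ such that $\Phi(Y)=\psi(Y)Y$ is a diffeomorphism of $\fs$ and $\gamma\circ\Phi=p_\emptyset$. For every $I\subseteq\Delta$ we have $\psi(\fs_I)\subseteq K_I$ and $\Phi(\fs_I)=\fs_I$.
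\end{theorem}

\begin{proof}
It suffices to find a smooth map $Z\colon\fs\to\fk$ with $Z(0)=0$ and $Z(\fs_I)\subseteq\fk_I$ for all $I$, such that
\begin{equation}\label{eq-moser}
d\gamma_X([Z(X),X])=\gamma(X)-d\gamma_X(X).
\end{equation}
Indeed $\gamma_t(X)=t^{-1}\gamma(tX)$ and $Z_t(X)=t^{-1}Z(tX)$ are then smooth up to $t=0$, and $\gamma_0=p_\emptyset$. Solve $\dot k_tk_t^{-1}=Z_t(k_tY)$ in $K$, with $k_0=e$. The maps $Y\mapsto k_tY$ form the flow of the time-dependent vector field $[Z_t(X),X]$, and \eqref{eq-moser} says that $\gamma_t(k_tY)$ is constant in $t$. So we may take $\psi(Y)=k_1$.

Fix $X\in\fs$ and $\zeta\in\fa$, and put $\eta_s=\kappa(sX)\zeta\in\fs$ and $y_s=[X,\eta_s]\in\fk$. If $\exp(sX)=kan$, then
\begin{equation}\label{eq-in-n}
e^{-s\ad X}\eta_s=\Ad(an)^{-1}\zeta\in\zeta+\fn ,
\end{equation}
and for $Y\in\fg$ the derivative of $\langle\zeta,H(\exp(sX)\exp(tY))\rangle$ at $t=0$ is
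\[
B(\zeta,\Ad(an)Y)=B(e^{-s\ad X}\eta_s,Y).
\]
Taking $Y=X$, and then $Y=-Z$ with $Z\in\fk$, we obtain
\begin{equation}\label{eq-derivs}
\langle\zeta,d\gamma_{sX}(X)\rangle=\langle\eta_s,X\rangle,\qquad\langle\zeta,d\gamma_X([Z,X])\rangle=B(Z,\Sh(X)y_1).
\end{equation}
Let $q_s\in\fk$ be the right logarithmic derivative of $s\mapsto\kappa(sX)$, so that $\dot\eta_s=[q_s,\eta_s]$. Integration by parts gives
\begin{equation}\label{eq-parts}
\langle\zeta,\gamma(X)-d\gamma_X(X)\rangle=\int_0^1\langle\eta_s-\eta_1,X\rangle\,ds=\int_0^1sB(q_s,y_s)\,ds.
\end{equation}

It remains to express $y_s$ in terms of $y_1$. Define $\Lambda\colon\fk\to\fs$ by $\Lambda|_\fm=0$ and $\Lambda(E+\theta E)=E-\theta E$ for $E\in\fn$. The graph of $\Lambda$ is $\fm+\fn$. So \eqref{eq-in-n} implies that
\[
\zeta=\cosh(s\ad X)\eta_s+\Lambda\sinh(s\ad X)\eta_s .
\]
Applying $\ad X$, we find that $[X,\zeta]=\Theta(sX)y_s$, where
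\[
\Theta(X)=\cosh(\ad X)+\ad X\circ\Lambda\circ\Sh(X)\in\End(\fk).
\]
The operator $\Theta(X)$ is invertible. For suppose that $\Theta(X)y=0$, and put $\eta=-\cosh(\ad X)^{-1}\Lambda\Sh(X)y\in\fs$. Then $y=[X,\eta]$, and hence $\cosh(\ad X)\eta=-\Lambda\sinh(\ad X)\eta$. This says that $e^{-\ad X}\eta$ lies in $\fm+\fn$, where $B$ is negative semidefinite. So $B(\eta,\eta)\le0$, and $\eta$ and $y$ are zero.

We now have $y_s=R_s\Sh(X)y_1$, where $R_s=\Theta(sX)^{-1}\Theta(X)\Sh(X)^{-1}$ is independent of $\zeta$. By \eqref{eq-derivs} and \eqref{eq-parts}, the smooth map
\[
Z(X)=\int_0^1sR_s^*q_s\,ds
\]
satisfies \eqref{eq-moser}. If $X=0$, then $q_s=0$. If $X\in\fs_I$, then $q_s\in\fk_I$, while $R_s$ preserves $\fk_I$ and its orthogonal complement. So $Z(X)\in\fk_I$.
\end{proof}

\subsection{The Jacobian along a Levi subgroup}
Denote by $j$ and $j_I$ the absolute values of the Jacobian determinants of $\Phi$ and $\Phi|_{\fs_I}$, and by $J_I$ the function $J$ for the group $L_I$. The half-sum of positive roots for $L_I$ is $\rho^I$. The next identity is the reason for the factor $J^{1/2}$ in \eqref{eq-kernel}. It rests on a Hessian computation of the kind made in \cite{DKV}.

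\begin{lemma}\label{lem-jacobian}
If $Y\in\fs_I$, then
\[
j(Y)J(Y)^{1/2}e^{-\langle\rho,Y\rangle}=j_I(Y)J_I(Y)^{1/2}e^{-\langle\rho^I,Y\rangle}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\ad Y$ is invertible on $\fn_I$. Put $X=\Phi(Y)\in K_IY$, and choose $\zeta\in\fa_I$ with $\alpha(\zeta)>0$ for all $\alpha\in\Delta\setminus I$. On the orbit $KY$ consider the functions
\[
\varphi_0=\langle\zeta,\cdot\,\rangle\quad\text{and}\quad\varphi_1=\langle\zeta,\gamma(\cdot)\rangle=\varphi_0\circ\Phi^{-1}.
\]
Every point of $K_IY$ is critical for $\varphi_0$, and hence for $\varphi_1$. The tangent space of $KY$ at $Y$ is $[\fk_I,Y]\oplus\fs_I^\perp$, and similarly at $X$. So the Hessians of $\varphi_0$ at $Y$ and of $\varphi_1$ at $X$ descend to quadratic forms on $\fs/\fs_I$. They correspond to one another under the map induced by $d\Phi_Y$, whose determinant is $\pm j(Y)/j_I(Y)$. We shall compute them, identifying $\fn_I$ with $\fs/\fs_I$ by $F\mapsto F-\theta F$.

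Let $E\in\fn_I$ and $Z=E+\theta E$. The curve $\exp(-tZ)X$ has tangent vector $F=[X,E]$. The function $h=\langle\zeta,H(\cdot)\rangle$ satisfies $h(kgq)=h(g)+h(q)$ for $k\in K$ and $q\in P_I$. Therefore
\[
\varphi_1(\exp(-tZ)X)-\varphi_1(X)=h\bigl(\exp(te^{\ad X}Z)\bigr).
\]
Put $E_\pm=e^{\pm\ad X}E$. Then $e^{\ad X}Z=Z'+E'$, where $Z'=E_-+\theta E_-\in\fk$ and $E'=E_+-E_-\in\fn_I$. Since
\[
\exp(tZ'+tE')=\exp(tZ')\exp\bigl(-\tfrac{t^2}2[Z',E']+O(t^3)\bigr)\exp(tE'),
\]
the second derivative of $\varphi_1$ along our curve is
\[
-B(\zeta,[Z',E'])=-\langle[\zeta,E'],E_-\rangle=-\bigl\langle\ad\zeta\,(1-e^{-2\ad X})(\ad X)^{-2}F,F\bigr\rangle .
\]
For $\varphi_0$ at $Y$, with $F=[Y,E]$, the second derivative is
\[
\langle\zeta,[Z,[Z,Y]]\rangle=-\bigl\langle2\ad\zeta\,(\ad Y)^{-1}F,F\bigr\rangle .
\]
Taking determinants, and recalling that $X\in K_IY$, we obtain
\[
\frac{j(Y)^2}{j_I(Y)^2}=\det\Bigl(\frac{2\ad Y}{1-e^{-2\ad Y}}\Big|_{\fn_I}\Bigr)=\frac{\det(e^{\ad Y}|_{\fn_I})}{\det(\Sh(Y)|_{\fn_I})}=e^{2\langle\rho_I,Y\rangle}\frac{J_I(Y)}{J(Y)} .\qedhere
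\]
\end{proof}

\subsection{Limit operators}
Substitute $X=\Phi(Y)$ in \eqref{eq-hat}. Because $u$ is equivariant, the result is
\begin{equation}\label{eq-linear-phase}
\widehat T(\lambda)=\int_\fs e^{-\langle\lambda,Y\rangle}\mathcal B(Y)u(Y)\,dY ,
\end{equation}
where $\mathcal B(Y)$ is the endomorphism of $\Hom(V_1,V_2)$ given by
\[
\mathcal B(Y)v=j(Y)J(Y)^{1/2}e^{-\langle\rho,Y\rangle}\,\tau_2(\psi(Y))\,v\,\tau_1\bigl(\psi(Y)^{-1}\kappa(\Phi(Y))\bigr).
\]
This is immediate for smooth $u$, and it follows for distributions by continuity. Note that $\mathcal B(0)$ is the identity. The maps $\kappa$ and $\gamma$ for $L_I$ are the restrictions of those for $G$. So by Theorem~\ref{thm-duistermaat} and Lemma~\ref{lem-jacobian}, \emph{formula \eqref{eq-linear-phase} also holds for $L_I$, with the restriction of the same function $\mathcal B$ to $\fs_I$.}

Fix $R$, and a function $\chi\in C_c^\infty(\fs)$ that equals $1$ near the ball of radius $R$. Define Schwartz functions $\beta_\lambda$ on $\fs$, depending continuously on $\lambda$, by
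\[
e^{-\langle\lambda,Y\rangle}\chi(Y)\mathcal B(Y)=\int_\fs\beta_\lambda(\eta)e^{-i\langle\eta,Y\rangle}d\eta .
\]
If $T$ has propagation at most $R$ and symbol $a$, then \eqref{eq-linear-phase} becomes
\begin{equation}\label{eq-convolution}
\widehat T(\lambda+i\nu)=\int_\fs\beta_\lambda(\eta)\,a(\nu+\eta)\,d\eta\qquad(\lambda\in\fa_\C,\ \nu\in\fa).
\end{equation}

We shall say that a net $\{\zeta_n\}$ in $\fa_I$ is \emph{$I$-divergent} if $\alpha(\zeta_n)\to+\infty$ for every $\alpha\in\Delta\setminus I$. When $I=\Delta$ there is no condition.

\begin{lemma}\label{lem-transverse}
Let $\{\zeta_n\}$ be $I$-divergent, and let $a_n\colon\fs\to\Hom(V_1,V_2)$ be equivariant functions. If $a_n(\zeta_n+\cdot)$ converges locally uniformly on $\fs_I$ to a continuous function $b$, then it converges locally uniformly on $\fs$ to $b\circ p_I$.
\end{lemma}

\begin{proof}
For large $n$, each $F\in\fs_I^\perp$ equals $[Z_n(F),\zeta_n]$ for a unique $Z_n(F)\in\fk$ orthogonal to $\fk_I$, and the linear maps $Z_n$ converge to zero. For $\eta\in\fs_I$ and $Z=Z_n(F)$ put
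\[
\Gamma_n(\eta+F)=\exp(Z)(\zeta_n+\eta)-\zeta_n=e^{\ad Z}\eta+\frac{e^{\ad Z}-1}{\ad Z}F .
\]
The maps $\Gamma_n\colon\fs\to\fs$ converge locally uniformly to the identity. By Brouwer's fixed point theorem, each $\xi$ in a given bounded set is, for large $n$, of the form $\Gamma_n(\xi_n)$, with $\xi_n\to\xi$ uniformly. Thus $\zeta_n+\xi=k_n(\zeta_n+p_I\xi_n)$, with $k_n\to e$ uniformly. Now use the equivariance of $a_n$.
\end{proof}

\begin{theorem}\label{thm-limit}
Let $\{T_n\}$ be a net of operators from $V_1$ to $V_2$ with propagation at most $R$ and uniformly bounded symbols $a_n$. Let $\{\zeta_n\}$ be $I$-divergent, and suppose that $a_n(\zeta_n+\cdot)\to b$ locally uniformly on $\fs_I$. Then $b$ is the symbol of an operator $S$ for $L_I$, and
\[
\widehat{T_n}(\lambda+i\zeta_n)\longrightarrow\widehat S(\lambda)
\]
locally uniformly in $\lambda\in\fa_\C$. For every standard pair with $P\subseteq P_I$,
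\[
\pi_{P,\sigma,\zeta_n+\mu}(T_n)\longrightarrow\pi^I_{P,\sigma,\mu}(S)
\]
locally uniformly in $\mu\in\fa_P$.
\end{theorem}

\begin{proof}
The restrictions of $a_n(\zeta_n+\cdot)$ to $\fs_I$ are Fourier transforms of $K_I$-equivariant distributions supported in the ball of radius $R$. They converge to $b$ as tempered distributions, so $b$ is the Fourier transform of another such distribution $v$. This defines $S$. By \eqref{eq-convolution} and Lemma~\ref{lem-transverse},
\[
\widehat{T_n}(\lambda+i\zeta_n)\longrightarrow\int_\fs\beta_\lambda(\eta)b(p_I\eta)\,d\eta=\int_{\fs_I}e^{-\langle\lambda,Y\rangle}\mathcal B(Y)v(Y)\,dY .
\]
The convergence is locally uniform because $\lambda\mapsto\beta_\lambda$ is continuous into $L^1$. The last integral is $\widehat S(\lambda)$, by \eqref{eq-linear-phase} for $L_I$. The final assertion follows from \eqref{eq-casselman} for $G$ and for $L_I$.
\end{proof}

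\subsection{A criterion for boundedness}

\begin{theorem}\label{thm-norm}
Given $V_1$, $V_2$ and $R$, there is a constant $C>0$ such that every operator $T$ from $V_1$ to $V_2$ with propagation at most $R$ and symbol $a$ satisfies
\[
C^{-1}\|a\|_\infty\le\|T\|_{L^2\to L^2}\le C\|a\|_\infty .
\]
In particular, $T$ is $L^2$-bounded if and only if $a$ is bounded.
\end{theorem}

\begin{proof}
By \eqref{eq-convolution}, $\|\widehat T(\lambda_\sigma+i\nu)\|\le\|\beta_{\lambda_\sigma}\|_{L^1}\|a\|_\infty$. Only finitely many classes $[P,\sigma]$ contribute to \eqref{eq-plancherel}, so the second inequality follows from \eqref{eq-casselman}.

Suppose that the first inequality fails among operators with bounded symbols. Then there are operators $T_n$ with $\|T_n\|\to0$ and $\|a_n\|_\infty=1$. Choose $\nu_n\in\fa^+$ with $\|a_n(\nu_n)\|\ge\frac12$. Pass to a subsequence along which each simple root converges in $[0,\infty]$, and let $I$ be the set of those with finite limit. Then $\nu_n^I$ converges to some $\mu$, and $\zeta_n=(\nu_n)_I$ is $I$-divergent.

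By Bernstein's inequality, the first derivatives of the $a_n$ are uniformly bounded. So along a further subsequence $a_n(\zeta_n+\cdot)$ converges locally uniformly on $\fs_I$ to some $b$, and $b(\mu)\neq0$. But the operator $S$ of Theorem~\ref{thm-limit} satisfies $\|\widehat S(i\nu)\|\le\lim\|T_n\|=0$ for all $\nu\in\fa$. This contradicts Lemma~\ref{lem-injective} for $L_I$.

For general $T$, apply what has just been proved, with $R+1$ in place of $R$, to the smoothing operators $TS_\varepsilon$. Their norms are at most $\|T\|$, and their symbols converge pointwise to $a$.
\end{proof}

\section{Operators Associated to a Compactification}

In this section we shall construct the two sides of the Fourier isomorphism.

\subsection{Admissible compactifications}

\begin{definition}
A compact Hausdorff space $\Omega$ that includes $\fa$ as a dense open subset is an \emph{admissible compactification} if
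\begin{enumerate}[\rm (i)]
\item the action of $W\ltimes\fa$ on $\fa$ extends to a jointly continuous action on $\Omega$, and
\item every $\alpha\in\Sigma$ extends to a continuous function $\Omega\to[-\infty,\infty]$.
\end{enumerate}
We denote by $\Omega^+$ and $\Omega_P$ the closures of $\fa^+$ and $\fa_P$ in $\Omega$.
\end{definition}

Here are three examples. The \emph{polyhedral compactification} $\Omega_\pol$ is the closure of $\fa$ in $[-\infty,\infty]^\Sigma\times\overline{\fa_\Delta}$, where $\nu$ is mapped to its root values and its central component $\nu_\Delta$; compare \cite{GJT}. For semisimple $G$, the space $\Omega_\pol^+$ is the cube $[0,\infty]^\Delta$. The compactification $\Omega_\join$ is the closure of $\fa$ in $[-\infty,\infty]^\Sigma\times\overline\fa$. The largest example is the spectrum of the algebra of bounded, uniformly continuous functions on $\fa$. If $\dim\fa\le1$ or $\Sigma=\emptyset$, then $\Omega_\pol=\Omega_\join=\overline\fa$.

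From now on $\Omega$ will be admissible. By a \emph{face} we shall mean a closed face of a Weyl chamber, possibly the whole chamber.

\begin{lemma}\label{lem-faces}
Every $\omega\in\Omega$ is a limit of points of $\fa$ at which each root has the same sign, positive, negative or zero, as at $\omega$. Consequently the closures in $\Omega$ of two faces meet in the closure of their intersection. A function on a union of faces therefore extends continuously to the closure of the union as soon as it does so on each face.
\end{lemma}

\begin{proof}
Take a net $\nu_n\to\omega$ in $\fa$, and let $\nu_n'$ be the orthogonal projection of $\nu_n$ onto the common kernel of the roots that vanish at $\omega$. Then $\nu_n'-\nu_n\to0$, so $\nu_n'\to\omega$, and eventually $\nu_n'$ has the required signs. The rest follows because faces are defined by inequalities $\alpha\ge0$.
\end{proof}

We shall call $\omega_0\in\Omega^+$ a \emph{base point of type $I$} if $\alpha(\omega_0)=0$ for $\alpha\in I$ and $\alpha(\omega_0)=+\infty$ for $\alpha\in\Delta\setminus I$. Such a point is the limit of a net in $\fa_I$, and every net in $\fa_I$ that converges to it is $I$-divergent.

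Given any $\omega\in\Omega^+$, let $I$ be the set of simple roots that are finite at $\omega$. Let $\mu\in\fa\cap\fs^I$ be the point with $\alpha(\mu)=\alpha(\omega)$ for $\alpha\in I$. Then $\omega_0=\omega-\mu$ is a base point of type $I$, and for nets in $\fa$,
\begin{equation}\label{eq-decomposition}
\nu_n\to\omega=\omega_0+\mu\quad\Longrightarrow\quad(\nu_n)_I\to\omega_0\quad\text{and}\quad\nu_n^I\to\mu .
\end{equation}
If in addition $\omega\in\Omega_P$, with $P$ standard, then $P\subseteq P_I$ and $\mu\in\fa_P$.

\subsection{Operators of class $\Omega$}

\begin{definition}
A continuous equivariant function $a\colon\fs\to\Hom(V_1,V_2)$ is \emph{of class $\Omega$} if $a|_\fa$ extends continuously to $\Omega$. An operator is \emph{of class $\Omega$} if its symbol is. Such operators are $L^2$-bounded by Theorem~\ref{thm-norm}, and we denote by $\PP^\Omega_{G,K}(V_1,V_2)$ their norm closure.
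\end{definition}

Let $a$ be of class $\Omega$ and let $\omega_0$ be a base point of type $I$. Since $\fs_I=K_I\fa$ and $K_I$ fixes $\fa_I$ pointwise, the limit
\[
a_{\omega_0}(\eta)=\lim_{\fa_I\ni\zeta\to\omega_0}a(\zeta+\eta)\qquad(\eta\in\fs_I)
\]
exists locally uniformly. If $a$ is the symbol of $T$, then by Theorem~\ref{thm-limit} the function $a_{\omega_0}$ is the symbol of an operator $T_{\omega_0}$ for $L_I$.

To pass from functions to operators we shall cut off kernels. For $K$-invariant $\chi\in C_c^\infty(\fs)$, denote by $a^\chi$ the function obtained by multiplying the inverse Fourier transform of $a$ by $\chi$. It is the symbol of an operator.

\begin{lemma}\label{lem-cutoff}
If $a$ is of class $\Omega$, then so is $a^\chi$. At a base point $\omega_0$ of type $I$ we have $(a^\chi)_{\omega_0}=(a_{\omega_0})^{\chi|_{\fs_I}}$.
\end{lemma}

\begin{proof}
We have $a^\chi=\beta*a$ for a Schwartz function $\beta$. By Lemma~\ref{lem-transverse}, as $\zeta\to\omega_0$ in $\fa_I$ the functions $a^\chi(\zeta+\cdot)$ converge locally uniformly to $\beta*(a_{\omega_0}\circ p_I)$. The restriction of this limit to $\fs_I$ is $(a_{\omega_0})^{\chi|_{\fs_I}}$. It follows from \eqref{eq-decomposition} that $a^\chi|_{\fa^+}$ extends continuously to $\Omega^+$. Now use equivariance and Lemma~\ref{lem-faces}.
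\end{proof}

\begin{proposition}\label{prop-classical}
The space $\PP^*_{G,K}(V_1,V_2)$ is the norm closure of the operators whose symbols, restricted to $\fa$, extend continuously to $\overline\fa$. Hence $\PP^*_{G,K}\subseteq\PP^{\Omega_\join}_{G,K}$, and if $\dim\fa\le1$ or $\Sigma=\emptyset$, then $\PP^*_{G,K}=\PP^{\Omega_\pol}_{G,K}$.
\end{proposition}

\begin{proof}
Classical operators of order zero have the stated property. Conversely, suppose that the symbol $a$ of $T$ has it. Since $K\times\overline\fa\to\overline\fs$ is a quotient map, $a$ extends continuously to $\overline\fs$. So it is a uniform limit of smooth equivariant functions $a_n$ that are homogeneous of degree zero outside a compact set. Choose $\chi$ with $a^\chi=a$. The $a_n^\chi$ are classical symbols, and they converge uniformly to $a$. By Theorem~\ref{thm-norm} the corresponding operators converge to $T$.
\end{proof}

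\subsection{Intertwining operators at infinity}
The next lemma reflects the rationality of normalized intertwining operators, for which see \cite{Arthur}. We shall give a direct argument.

\begin{lemma}\label{lem-intertwiners}
Let $(P,\sigma)$ be a cuspidal pair, let $k\in N_K(\fa)$, and let $P'$ be a parabolic subgroup with Levi factor $kM_PA_Pk^{-1}$. There is a strongly continuous family of $K$-equivariant unitary operators
\[
U(\omega)\colon H_\sigma\longrightarrow H_{k\sigma}\qquad(\omega\in\Omega_P)
\]
such that $U(\nu)$ intertwines $\pi_{P,\sigma,\nu}$ with $\pi_{P',k\sigma,k\nu}$ for all $\nu\in\fa_P$.
\end{lemma}

\begin{proof}
If $P'=kPk^{-1}$, then right translation by $k$ is a constant family with these properties. So it suffices to treat the adjacent subgroups in (R1). Since $\alpha$ extends to $\Omega$, we need only show that, after multiplication by a continuous phase, $U(t)$ converges on every multiplicity space as $t\to\pm\infty$.

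Fix $V$, and choose $\nu_0$ so that $\pi_{P,\sigma,\nu_0}$ is irreducible. By the Jacobson density theorem there are equivariant differential operators $D_1,\dots,D_m$ whose images under $\pi_{P,\sigma,\nu_0}$ form a basis of $\fK_\sigma(V,V)$. Conjugation by $U(\alpha(\nu))$ carries $\pi_{P,\sigma,\nu}(D_l)$ to $\pi_{P',\sigma,\nu}(D_l)$, and both are polynomial in $\nu$. Restrict to a line through $\nu_0$ on which $\alpha$ is not constant. Cramer's rule shows that the automorphism $\Ad U(t)$ of $\fK_\sigma(V,V)$ is a rational function of $t$. Being bounded, it has limits at $\pm\infty$.

Now fix one $V_0$ with $[H_\sigma\otimes V_0]^K\ne0$. By lifting a path from the projective unitary group of this space to its unitary group, we may adjust the phase so that $U(t)$ converges on it. Convergence of $\Ad U(t)$ on the corner $\fK_\sigma(V_0,V)$ of $\fK_\sigma(V_0\oplus V,V_0\oplus V)$ then implies convergence of $U(t)$ on $[H_\sigma\otimes V]^K$ for every $V$.
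\end{proof}

In particular the action of $W_\sigma$ in $(*)$ extends to $\Omega_P$.

\begin{definition}
We denote by $\FF^\Omega$ the $C^*$-category whose objects are the finite-dimensional unitary representations of $K$, with
\[
\FF^\Omega(V_1,V_2)=\bigoplus_{[P,\sigma]}C\bigl(\Omega_P,\fK_\sigma(V_1,V_2)\bigr)^{W_\sigma}.
\]
\end{definition}

By (R2), $\CC^*_{G,K}$ is an ideal in $\FF^\Omega$. So its action on the multiplicity spaces of any $\pi_{P,\sigma,\nu}$ extends uniquely to $\FF^\Omega$, and the extended actions commute with all intertwining operators. By Lemma~\ref{lem-intertwiners}, if $f$ is a morphism in $\FF^\Omega$, then $\nu\mapsto\pi_{P,\sigma,\nu}(f)$ extends continuously to $\Omega_P$ for \emph{every} cuspidal pair, and not only for the chosen representatives. We denote its values by $\pi_{P,\sigma,\omega}(f)$.

Each closed chamber of $\fa_P$ is carried by some $k\in N_K(\fa)$ onto $\fa_{P'}\cap\fa^+$, with $P'$ standard. So Lemma~\ref{lem-intertwiners} reduces questions about the closure of that chamber to the case of a standard pair and points of $\Omega^+$.

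\section{The Fourier Isomorphism Theorem}

\subsection{The Fourier transform of an operator of class $\Omega$}
The \emph{Fourier transform} of an operator $T$ is the family of functions $\nu\mapsto\pi_{P,\sigma,\nu}(T)$.

\begin{theorem}\label{thm-pw}
An operator is of class $\Omega$ if and only if its Fourier transform belongs to $\FF^\Omega$. In that case, if $(P,\sigma)$ is standard and $\omega=\omega_0+\mu\in\Omega_P\cap\Omega^+$ is as in \eqref{eq-decomposition}, then
\begin{equation}\label{eq-boundary}
\pi_{P,\sigma,\omega}(T)=\pi^I_{P,\sigma,\mu}(T_{\omega_0}).
\end{equation}
\end{theorem}

\begin{proof}
Let $T$ be of class $\Omega$. By \eqref{eq-decomposition} and Theorem~\ref{thm-limit}, $\pi_{P,\sigma,\nu}(T)$ converges to the right-hand side of \eqref{eq-boundary} as $\nu\to\omega$ in $\fa_P$. By the reduction above, the Fourier transform for any cuspidal pair extends continuously to the closure of each chamber of $\fa_P$. So it extends to $\Omega_P$ by Lemma~\ref{lem-faces}. It is $W_\sigma$-invariant by naturality and continuity.

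Conversely, suppose that the Fourier transform of $T$ belongs to $\FF^\Omega$. Then $\nu\mapsto\widehat T(i\nu)$ has a continuous extension $f$ to $\Omega$. The symbol $a$ is bounded, by \eqref{eq-plancherel} and Theorem~\ref{thm-norm}, and therefore so are its derivatives.

Let $\nu_n\to\omega_0+\mu\in\Omega^+$, and put $\zeta_n=(\nu_n)_I$. Every subnet has a further subnet along which $a(\zeta_n+\cdot)$ converges locally uniformly on $\fs_I$ to some $b$, and then $a(\nu_n)\to b(\mu)$. By Theorem~\ref{thm-limit}, $b$ is the symbol of an operator $S$ with $\widehat S(i\nu)=f(\omega_0+\nu)$ for all $\nu\in\fa$. Lemma~\ref{lem-injective} shows that $b$ depends only on $\omega_0$. So $a|_\fa$ has a limit at every point of $\Omega^+$, and by equivariance at every point of $\Omega$.
\end{proof}

It follows that the operators of class $\Omega$ are closed under composition and adjoint. So $\PP^\Omega_{G,K}$ is a $C^*$-category, and by \eqref{eq-plancherel} the Fourier transform is an isometric functor from it to $\FF^\Omega$.

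\subsection{Proof of the isomorphism}
We shall first show that every smoothing operator for $M_I$ occurs at infinity. In \eqref{eq-boundary} the parameter $\mu$ is orthogonal to $\fa_I$, so $\pi^I_{P,\sigma,\mu}$ is trivial on $A_I$. We shall regard it also as a representation of $M_I$.

\begin{lemma}\label{lem-prescribe}
Let $\omega_1$ and $\omega_2$ be base points of types $I$ and $I'$, with $|I|\ge|I'|$. Let $S$ be a smoothing operator for $M_I$ from $V|_{K_I}$ to itself. There is an operator $T$ of class $\Omega$ from $V$ to itself such that
\begin{enumerate}[\rm (i)]
\item $T_{\omega_1}$ acts as $S$ in every admissible representation of $L_I$ that is trivial on $A_I$, and
\item if $\omega_2\neq\omega_1$, then $T_{\omega_2}$ acts as zero in every admissible representation of $L_{I'}$ that is trivial on $A_{I'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be the symbol of $S$. It is a Schwartz function on $\fs^I$. Since $\fa$ acts continuously on $\Omega$, convolution shows that the functions whose restrictions to $\fa$ have compactly supported Fourier transform are dense in $C(\Omega)$. They include the constants. So we may choose such a function $h$ with $h(\omega_1)=1$, and with $h(\omega_2)=0$ if $\omega_2\neq\omega_1$. Define
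\[
a(\nu)=h(\nu_I)\,b(\nu^I)\prod_{\alpha\in\Delta\setminus I}\min\{1,\alpha(\nu)\}\qquad(\nu\in\fa^+).
\]
If $a(\nu)\ne0$, then the stabilizer of $\nu$ in $K$ lies in $K_I$. It therefore fixes $\nu^I$ and commutes with $a(\nu)$. Since $K\times\fa^+\to\fs$ is a quotient map, $a$ extends to a continuous equivariant function on $\fs$.

This function is of class $\Omega$. Indeed, let $\nu\to\omega\in\Omega^+$ within $\fa^+$. If some root in $I$ is infinite at $\omega$, then $b(\nu^I)\to0$. Otherwise $\nu^I$ converges in $\fa$, and hence $\nu_I$ converges in $\Omega$. In both cases $a(\nu)$ has a limit, and Lemma~\ref{lem-faces} applies.

To compute the limit function at a base point of type $I''$, it suffices by equivariance to consider $\eta\in\fa$ with $\alpha(\eta)\ge0$ for $\alpha\in I''$. For such $\eta$ the points $\zeta+\eta$ are eventually dominant. We find that $a_{\omega_2}=0$ if $I\not\subseteq I'$, and that at any base point $\omega_0$ of type $I$,
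\begin{equation}\label{eq-product-symbol}
a_{\omega_0}(\eta)=h(\omega_0+\eta_I)\,b(\eta^I)\qquad(\eta\in\fs_I).
\end{equation}
Since $|I|\ge|I'|$, these cases cover both $\omega_1$ and $\omega_2$.

The function \eqref{eq-product-symbol} is the symbol of an operator for $L_I=M_I\times A_I$ that acts as $h(\omega_0)S$ in representations trivial on $A_I$. Choose $\chi$ equal to $1$ on a ball so large that the cutoff changes neither $a_{\omega_1}$ nor $a_{\omega_2}$. By Lemma~\ref{lem-cutoff}, the operator with symbol $a^\chi$ has the required properties.
\end{proof}

\begin{theorem}\label{thm-fourier}
For every real reductive group $G$ and every admissible compactification $\Omega$, the Fourier transform is an isomorphism of $C^*$-categories
\[
\PP^\Omega_{G,K}(V_1,V_2)\stackrel\cong\longrightarrow\bigoplus_{[P,\sigma]}C\bigl(\Omega_P,\fK_\sigma(V_1,V_2)\bigr)^{W_\sigma}.
\]
\end{theorem}

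\begin{proof}
By passing to $V=V_1\oplus V_2$, it suffices to show that the unital $C^*$-subalgebra $\mathcal P=\PP^\Omega_{G,K}(V,V)$ of $\mathcal F=\FF^\Omega(V,V)$ is all of $\mathcal F$. We shall use the Stone-Weierstrass theorem for postliminal $C^*$-algebras \cite[11.1.6]{Dixmier}: a $C^*$-subalgebra is the whole algebra if irreducible representations remain irreducible on it, and inequivalent ones remain inequivalent.

The algebra $\mathcal F$ is a subalgebra of a finite sum of algebras of matrix-valued functions. So it is postliminal, and each of its irreducible representations is a summand of an evaluation $\pi_{P,\sigma,\omega}$. It therefore suffices to prove that a linear map $Q$ that intertwines two evaluations on $\mathcal P$ also intertwines them on $\mathcal F$. By Lemma~\ref{lem-intertwiners} we may assume that the evaluations are
\[
\pi_{P_l,\sigma_l,\omega_l+\mu_l}\qquad(l=1,2),
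\]
where $P_l$ is standard, and where $\omega_l+\mu_l\in\Omega^+$ is decomposed as in \eqref{eq-decomposition}, with $\omega_l$ a base point of type $I_l$. Replacing $Q$ by its adjoint if necessary, we may assume that $|I_1|\ge|I_2|$. Write $\pi_l=\pi^{I_l}_{P_l,\sigma_l,\mu_l}$ and $I=I_1$.

\smallskip
\noindent\emph{Case 1: $\omega_1\ne\omega_2$.} By \eqref{eq-boundary} and Lemma~\ref{lem-prescribe}, $Q\pi_1(S)=0$ for every smoothing operator $S$ for $M_I$. These operators act nondegenerately, so $Q=0$.

\smallskip
\noindent\emph{Case 2: $\omega_1=\omega_2$.} Now the same results give $Q\pi_1(S)=\pi_2(S)Q$ for all $S$. The closure of the smoothing operators is the corner of $C^*_r(M_I)\otimes\End(V)$ cut out by the projection onto $K_I$-invariants. Compression to a corner takes irreducible representations to irreducible or zero representations, and it preserves inequivalence of the nonzero ones. Since $\pi_1$ and $\pi_2$ are finite sums of irreducible tempered representations, $Q$ is induced by an $M_I$-intertwiner from $\pi_1$ to $\pi_2$.

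By induction in stages,
\[
\pi_{P_l,\sigma_l,\zeta+\mu_l}=\Ind_{P_I}^G\pi_l\otimes e^{i\zeta}\qquad(\zeta\in\fa_I).
\]
So for every $\zeta$ we obtain a $G$-intertwiner between these two representations, and on multiplicity spaces it is the same map $Q$. Hence
\[
Q\,\pi_{P_1,\sigma_1,\zeta+\mu_1}(f)=\pi_{P_2,\sigma_2,\zeta+\mu_2}(f)\,Q\qquad(f\in\mathcal F).
\]
Letting $\zeta\to\omega_1$ completes the proof.
\end{proof}

\begin{remark}
If $G$ is a product of two semisimple groups of real rank one, then $\Omega_\pol=[-\infty,\infty]^2$. For external tensor products of bundles, the right-hand side in the theorem is the tensor product of the right-hand sides for the two factors. So the left-hand side is the closed span of the tensor products of classical operators, in agreement with the suggestion in \cite{DH}. As this example shows, operators of class $\Omega$ need not be pseudolocal.
\end{remark}

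\begin{remark}
For the largest admissible compactification, Theorem~\ref{thm-norm} shows that every $L^2$-bounded operator for $G$ is of class $\Omega$. So the norm closure of \emph{all} bounded, properly supported, equivariant operators is identified with the $W_\sigma$-invariant families of bounded, uniformly continuous functions.
\end{remark}

\section{Tempiric Representations and K-Theory}

The tempiric representations of $G$ are the irreducible summands of the representations $\pi_{P,\sigma,0}$. Following \cite[Sec.~7.1]{DH}, let $\Temp$ be the $C^*$-category with the usual objects and with morphism spaces
\[
\bigoplus_{\pi\ \mathrm{tempiric}}\Hom\bigl([H_\pi\otimes V_1]^K,[H_\pi\otimes V_2]^K\bigr).
\]
The sum is finite by (R2). The group $K_0$ of this category is the free abelian group $R(G)_{\mathrm{tempiric}}$ on the tempiric representations, and its $K_1$ is zero. Let $\mult$ be the functor $T\mapsto(\pi(T))_\pi$. It is surjective already on $\CC^*_{G,K}$, because the $\pi$ are irreducible and inequivalent. Our homotopies will be pointwise norm-continuous families of functors that are the identity on objects.

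\subsection{Contractible compactifications}
We shall call $\Omega$ \emph{contractible} if there is a $W$-equivariant homotopy $h_t\colon\Omega\to\Omega$, fixing $0$, from the constant map $h_0=0$ to $h_1=\mathrm{id}$.

\begin{lemma}
The compactifications $\Omega_\pol$ and $\Omega_\join$ are contractible.
\end{lemma}

\begin{proof}
We use the coordinates $x_\alpha=\alpha(\nu)$, for $\alpha\in\Delta$, and $z=\nu_\Delta$ on $\fa^+$, and a parameter $r\in[0,\infty]$. For $\Omega_\pol$ the maps
\[
x_\alpha\mapsto\min\{x_\alpha,r\},\qquad z\mapsto\min\{1,r/(1+|z|)\}\,z
\]
extend to a homotopy on $\Omega_\pol^+=[0,\infty]^\Delta\times\overline{\fa_\Delta}$ from zero to the identity.

For $\Omega_\join$ put $c=\min\{1,r^2/(1+|\nu|)\}$ and use
\[
x_\alpha\mapsto\min\{x_\alpha,r+cx_\alpha\},\qquad z\mapsto cz .
\]
For finite $r$ these maps extend continuously, because $c\nu$ extends to a continuous function $[0,\infty)\times\overline\fa\to\fa$. Now let $r\to\infty$ and $\nu\to\omega$. The new coordinate $x_\alpha$ lies between $\min\{x_\alpha,r\}$ and $x_\alpha$, so it converges to $\alpha(\omega)$. If $c=1$, then the image of $\nu$ is $\nu$. If $c<1$, then it is within $O(r)$ of $c\nu$, which has length at least $r^2-1$. So the image has the same limit in $\overline\fa$ as $\nu$ does.

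Both homotopies preserve the walls. So they extend $W$-equivariantly to $\fa$, and by Lemma~\ref{lem-faces} to $\Omega$.
\end{proof}

\subsection{The homotopy equivalence}
To lift a contraction to $\FF^\Omega$ we must deal with the dependence of the intertwining operators on the parameter. The same difficulty is overcome in \cite{CHR}, for rescalings of $C^*_r(G)$, using the $R$-group. Here the standard argument for homotopy invariance of equivariant bundles will suffice.

\begin{theorem}\label{thm-homotopy}
If $G$ is any real reductive group and $\Omega$ is admissible and contractible, then $\mult\colon\PP^\Omega_{G,K}\to\Temp$ is a homotopy equivalence, and its kernel is contractible.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-fourier} we may work with $\FF^\Omega$. The functor $\mult$ is surjective and has the same kernel as evaluation at $0$ in all summands, so we may identify the two. Fix $(P,\sigma)$. By Lemma~\ref{lem-faces}, $\Omega_P$ is the common fixed set of the reflections in the roots that vanish on $\fa_P$. So $h_t$ restricts to a $W_\sigma$-equivariant contraction of $\Omega_P$.

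Let $U_w(\omega)$ be unitaries on $H_\sigma$ that implement the action of $w\in W_\sigma$, as in Lemma~\ref{lem-intertwiners}. By generic irreducibility,
\[
U_w(w'\omega)U_{w'}(\omega)=c(w,w',\omega)\,U_{ww'}(\omega)
\]
for a continuous circle-valued cocycle $c$. Since $\Omega_P$ is contractible, we can write $c(w,w',\omega)=c(w,w',0)e^{i\ell(w,w',\omega)}$ for a unique continuous real function $\ell$ that vanishes at $\omega=0$. By uniqueness $\ell$ is a $2$-cocycle for the finite group $W_\sigma$, with values in a real vector space. So it is a coboundary. After multiplying the $U_w$ by scalar functions, we may therefore assume that $c$ is independent of $\omega$.

The families $U^t_w(\omega)=U_w(h_t\omega)$ now all have the same cocycle. So the operators
\[
Q_{s,t}(\omega)=\frac1{|W_\sigma|}\sum_{w\in W_\sigma}U_w^s(\omega)^*U_w^t(\omega)
\]
satisfy $Q_{s,t}(w\omega)U^t_w(\omega)=U^s_w(\omega)Q_{s,t}(\omega)$ and $Q_{s,t}(0)=1$. On a given $K$-isotypical subspace of $H_\sigma$ they are invertible for all $\omega$ when $|s-t|$ is small, and their unitary parts satisfy the same relations. Compose finitely many of these on each isotypical subspace. We obtain a strongly continuous family of $K$-equivariant unitaries $Q(\omega)$ with $Q(0)=1$ and
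\[
Q(w\omega)U_w(\omega)=U_w(0)Q(\omega).
\]

Conjugation by $Q$ identifies the $[P,\sigma]$-summand of $\FF^\Omega$ with the category of continuous functions $f\colon\Omega_P\to\fK_\sigma(V_1,V_2)$ such that
\[
f(w\omega)=U_w(0)f(\omega)U_w(0)^* .
\]
Here the constant functions provide a section of evaluation at $0$. The functors $f\mapsto f\circ h_t$ are a homotopy from $f\mapsto f(0)$ to the identity, and they preserve the kernel of evaluation.
\end{proof}

\begin{corollary}
Under the same hypotheses, $\mult$ induces an isomorphism $K_0(\PP^\Omega_{G,K})\cong R(G)_{\mathrm{tempiric}}$, and $K_1(\PP^\Omega_{G,K})=0$. \qed
\end{corollary}

\begin{remark}
Vogan's theorem \cite[Thm.~1.2]{VoganBranching} states that each tempiric representation has a unique minimal $K$-type, which has multiplicity one, and that this gives a bijection with $\widehat K$. It implies that the multiplicity map $R(K)\to R(G)_{\mathrm{tempiric}}$ is an isomorphism; see \cite{BHY} for a proof of that consequence from the Connes-Kasparov isomorphism. With the corollary, it follows that the identity operators define an isomorphism $R(K)\cong K_0(\PP^\Omega_{G,K})$. The same is proved for $\PP^*_{G,K}$ in \cite[Sec.~5.2]{DH}, along with the vanishing of $K_1$. So the inclusion $\PP^*_{G,K}\subseteq\PP^{\Omega_\join}_{G,K}$ is an isomorphism in $K$-theory.
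\end{remark}

\section{Classical Operators in Higher Real Rank}

We return, finally, to the category $\PP^*_{G,K}$.

\subsection{The Fourier image}
Each unit vector $\xi\in\fa_P$ determines a boundary point $\infty\xi$ of $\overline{\fa_P}$. We attach to it the representation
\[
\pi_{P,\sigma,\infty\xi}=\Ind_{K_P\ltimes\fs}^{K\ltimes\fs}\sigma|_{K_P}\otimes e^{i\xi}
\]
of the motion group on $H_\sigma$, in which $X\in\fs$ acts as multiplication by the function $k\mapsto e^{i\langle k\xi,X\rangle}$. These representations also appear in the limit formula of \cite{CHR}.

\begin{definition}
A family of functions $f_{P,\sigma}\in C(\overline{\fa_P},\fK_\sigma(V_1,V_2))$, indexed by all standard cuspidal pairs, is \emph{natural} if
\[
(Q\otimes1)f_{P,\sigma}(x)=f_{P',\sigma'}(x')(Q\otimes1)
\]
whenever $x$ and $x'$ are both finite or both infinite, and $Q$ is a bounded intertwiner from $\pi_{P,\sigma,x}$ to $\pi_{P',\sigma',x'}$.
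\end{definition}

\begin{theorem}\label{thm-classical}
For every real reductive group, the Fourier transform is an isomorphism from $\PP^*_{G,K}(V_1,V_2)$ onto the space of natural families. If $T$ has principal symbol $s$, then the value of its transform at $\infty\xi$ is
\begin{equation}\label{eq-classical-limit}
1\otimes s(\xi)\colon[E_\sigma\otimes V_1]^{K_P}\longrightarrow[E_\sigma\otimes V_2]^{K_P}.
\end{equation}
\end{theorem}

For the minimal parabolic subgroup, \eqref{eq-classical-limit} is in \cite[Sec.~6.3]{DH}.

\begin{proof}
Let $T$ be classical of order zero, and let $\nu\to\infty\xi$. Then $a(\nu+\cdot)\to s(\xi)$ locally uniformly, and $\int\beta_\lambda=\mathcal B(0)$ is the identity. So $\widehat T(\lambda+i\nu)\to s(\xi)$ by \eqref{eq-convolution}. Since $s(\xi)$ commutes with $K_P$, formula \eqref{eq-classical-limit} follows from \eqref{eq-casselman}. It passes to norm limits. On $[H_\sigma\otimes V_1]^K$ the map \eqref{eq-classical-limit} is multiplication by $k\mapsto s(k\xi)$. This is obtained from the action of $\fs$ by functional calculus, so it commutes with motion group intertwiners. Thus the Fourier transform is an isometry into the natural families.

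Now let $f$ be a natural family. Its boundary values for the pairs $(P_\emptyset,\delta)$, as $\delta$ ranges over $\widehat M$, have the form $1\otimes s(\xi)$ for a unique continuous function $s$ from the unit sphere of $\fa$ to $\Hom_M(V_1,V_2)$.

Fix a dominant $\xi$, with stabilizer $K_I$. The representation $\pi_{P_\emptyset,\delta,\infty\xi}$ is induced from $(\Ind_M^{K_I}\delta)\otimes e^{i\xi}$, and its multiplicity spaces are $[\Ind_M^{K_I}\delta\otimes V]^{K_I}$. Every $K_I$-map between the representations $\Ind_M^{K_I}\delta$ induces a motion group intertwiner, and every irreducible representation $E$ of $K_I$ occurs in one of them. By naturality, $f$ therefore determines one map $[E\otimes V_1]^{K_I}\to[E\otimes V_2]^{K_I}$ for each $E$, by which it acts on every copy of $E$. By Schur's lemma these maps come from a single element of $\Hom_{K_I}(V_1,V_2)$, which must be $s(\xi)$.

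So $s(\xi)$ commutes with the stabilizer of $\xi$, and the restriction of $s$ to the dominant unit vectors extends to a continuous equivariant function on $\partial\fs$. By \eqref{eq-principal} this is the principal symbol of some $T\in\PP^*_{G,K}(V_1,V_2)$. After subtracting the transform of $T$, we may assume that $f_{P_\emptyset,\delta}(\infty\xi)=0$ for all $\delta$ and all dominant $\xi$.

Each $\pi_{P,\sigma,\infty\xi'}$ is a direct sum of representations induced from $E\otimes e^{i\xi}$, where $\xi$ is the dominant conjugate of $\xi'$ and $E$ is as above. So by naturality $f$ vanishes at all infinite points. By (R2), it is then the transform of an element of $\CC^*_{G,K}(V_1,V_2)$.
\end{proof}

\subsection{The range of validity of the rank one theorems}

\begin{theorem}\label{thm-failure}
The following conditions on a real reductive group are equivalent.
\begin{enumerate}[\rm (i)]
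\item $\dim\fa\le1$ or $\Sigma=\emptyset$.
\item For all $V_1$ and $V_2$, the Fourier transform maps $\PP^*_{G,K}(V_1,V_2)$ onto $\bigoplus_{[P,\sigma]}C(\overline{\fa_P},\fK_\sigma(V_1,V_2))^{W_\sigma}$, where invariance is imposed on $\fa_P$.
\item The functor $\mult\colon\PP^*_{G,K}\to\Temp$ is a homotopy equivalence.
\item The kernel of this functor is contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) implies the others by Proposition~\ref{prop-classical} and Theorems~\ref{thm-fourier} and~\ref{thm-homotopy}. Suppose that (i) fails. Then there is a dominant unit vector $\xi$ whose stabilizer is $K_I$ with $I\neq\emptyset$.

We first disprove (ii). Since $K_I/M$ has positive dimension, $L^2(K_I/M)$ includes infinitely many $K_I$-types. By Vogan's theorem they are the minimal $K_I$-types of infinitely many tempiric representations of $M_I$. Only finitely many of these lie in the spherical principal series. So some $K_I$-type $E$ occurs both in $L^2(K_I/M)$ and in $\Ind_{K_P}^{K_I}\sigma$, for a standard pair with $P\subseteq P_I$ and $[P,\sigma]\neq[P_\emptyset,1]$.

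Choose $V$ with $[E\otimes V]^{K_I}\ne0$, and consider the family that equals $1$ in the summand $[P_\emptyset,1]$ and $0$ in all others. If it were the transform of a morphism with principal symbol $s$, then by \eqref{eq-classical-limit} the map $1\otimes s(\xi)$ would be both $1$ and $0$ on $[E\otimes V]^{K_I}$.

To disprove (iii) and (iv), take $V=\C\oplus\fs_\C$ and $d=\dim V^{K_I}$. Since $\fa$ is fixed pointwise by $M$ but not by $K_I$, we have $d<\dim V^M$. Let $\mathcal P=\PP^*_{G,K}(V,V)$, let $\mathcal J\subseteq\mathcal P$ be the kernel of $\mult$, and regard $\mathcal C=\CC^*_{G,K}(\C,\C)$ as a subalgebra of $\mathcal P$.

An irreducible representation of $\mathcal P$ that is nonzero on $\mathcal C$ is nonzero on the ideal $\CC^*_{G,K}(V,V)$. So it is the action on $[H_\pi\otimes V]^K$ for an irreducible tempered $\pi$, and $\pi$ has a nonzero $K$-fixed vector. The unitary spherical principal series representations are irreducible \cite{Kostant}, so $\pi$ is one of them, and the dimension of $[H_\pi\otimes V]^K$ is $\dim V^M$. Hence every representation of $\mathcal P$ on $\C^d$ vanishes on $\mathcal C$. Every representation of $\mathcal J$ on $\C^d$, possibly degenerate, extends to $\mathcal P$, and so vanishes on $\mathcal C\cap\mathcal J$.

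Let $q\in\mathcal P$ be the projection onto the summand $\C$. Choose a self-adjoint $c\in\mathcal C$ with $\mult(c)=\mult(q)$, and put $x=q-c\in\mathcal J$. Then $x^2-x\in\mathcal C\cap\mathcal J$. So the image of $x$ in any representation of $\mathcal J$ on $\C^d$ is a projection, and its rank is invariant under homotopy of representations. The representation that takes a morphism with principal symbol $s$ to $s(\xi)|_{V^{K_I}}$ gives rank one. If (iii) or (iv) held, then its restriction to $\mathcal J$ would be homotopic to the zero representation, which gives rank zero.
\end{proof}

\begin{remark}
When (i) fails, the functor in (iii) is thus an isomorphism in $K$-theory that is not a homotopy equivalence. The obstruction comes from the principal symbol at singular covectors. In $\PP^{\Omega_\join}_{G,K}$, the representations of $K_I$ attached to these covectors are replaced by tempered representations of $M_I$, and the obstruction disappears.
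\end{remark}

\end{document}
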